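# Extinction Times in Near-Critical Compartmental Epidemics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brightwell, House and Luczak found the law of the extinction time of the barely subcritical SIS logistic epidemic, and hypothesised that its main features are shared by many other models. We prove this for Markovian models with any finite number of compartments whose disease-free state is attracting at threshold, and also for closed epidemics such as the SEIR model.

For the first class we determine the asymptotic law of the extinction time throughout a fixed interval of parameters on both sides of the threshold. Each model has an integer index $k$, generically 1, and its critical window has width $N^{-k/(k+1)}$ in a population of size $N$. Below the window the law is Gumbel. Inside it, the limit depends only on $k$ and the position in the window. Above it, the law is exponential, and we find the exponentially large mean up to a factor $1+o(1)$. No reversibility or monotonicity is assumed.

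## 1. Introduction

### 1.1. Epidemiological motivation

A disease that is being brought under control must pass through the threshold $\mathcal R_0=1$. Just above the threshold one wants to know how long it will persist, and just below it, how long control must be kept up. Britton et al. (2015) list near-critical behaviour among the main challenges for stochastic epidemic theory.

Brightwell, House and Luczak (2018) settled the subcritical question for the SIS logistic process, whose state is a single number. They proposed that the following picture should hold far more widely, with time measured in infectious periods.

- The epidemic follows its differential equation until about $1/(1-\mathcal R_0)$ infectives remain.
- It then wanders at that level for a time of order $1/(1-\mathcal R_0)$, which is not concentrated.
- Extinction therefore falls in a window of that width around a time computed from the differential equation, and the cut-off weakens as $\mathcal R_0$ approaches 1.

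Models used in practice have latent stages, immunity, vectors, age groups or households. Their states are vectors, and they are usually not reversible. We show that the picture holds for such models, with the same Gumbel law. We also follow the extinction time through the threshold and into the endemic regime.

### 1.2. Technical background and outline of paper

Write a state as $x=(y,z)$, where $y\in\mathbb R_+^n$ lists the proportions in the infected compartments and $z\in\mathbb R^l$, $l\ge0$, lists the others. Put $|y|=\sum_i y_i$. The chain $X_N=(Y_N,Z_N)$ has transitions
$$x\to x+\ell/N\quad\text{at rate}\quad Nr_\ell(x),$$
where $\ell=(\ell_y,\ell_z)$ ranges over a finite subset of $\mathbb Z^{n+l}$. The associated differential equation is
$$\dot x=b(x):=\sum_\ell \ell\, r_\ell(x).\tag{1.1}$$
We assume that the chain and (1.1) both preserve a compact set $D$, that $NY_N$ has integer entries, and that the chain has states with $|y|$ bounded away from 0. The rates depend on a parameter $\varepsilon$, and are real-analytic in $(x,\varepsilon)$ near $D\times\{0\}$. Polynomial rates are an example.

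The extinction time is $T_N=\inf\{t:Y_N(t)=0\}$. Initial states are non-random, and $x(t)=(y(t),z(t))$ denotes the solution of (1.1) started at $X_N(0)$. We make three assumptions.

**(A1)** If $\ell_y\neq0$, then $r_\ell(0,z)\equiv0$.

**(A2)** For $\varepsilon=0$, all solutions of (1.1) in $D$ converge to a point $(0,z_0)$, at which the eigenvalues of $\partial_zb_z$ have negative real part. This equilibrium persists for small $\varepsilon$, and we translate $z$ so that it is always the origin.

**(A3)** For $\ell_y\ne0$, the numbers $\partial_{y_i}r_\ell(0)$ are non-negative, and vanish unless $\ell_y+\mathbf e_i\ge0$. They are thus the rates of a multitype branching process. Its mean matrix $M_\varepsilon=\partial_yb_y(0)$ is irreducible, with Perron eigenvalue $\varepsilon$.

So $\varepsilon$ is the initial growth rate, and plays the part of $\mathcal R_0-1$.

At $\varepsilon=0$, the matrix $Db(0)$ has a simple eigenvalue 0, and its other eigenvalues have negative real part. Let $\phi=(\phi_y,0)$ and $\psi$ be left and right null vectors, with positive $y$-components and $\phi\cdot\psi=1$. Extend $\phi$ to a continuous family $\phi_\varepsilon$ of left Perron vectors. At $\varepsilon=0$, set
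$$\sigma=\tfrac12\sum_\ell(\phi\cdot\ell)^2\,\psi\cdot\nabla r_\ell(0).$$
We include in (A3) the condition $\sigma>0$, which holds if infectives can recover.

Still at $\varepsilon=0$, the equations $\phi\cdot x=a$ and $b(x)=\Theta\psi$ determine $x$ and $\Theta$ as analytic functions of small $a$. We show in Lemma 2.1 that
$$\Theta(a)=-\beta a^{k+1}+O(a^{k+2})\tag{1.2}$$
for some integer $k\ge1$ and some $\beta>0$. The ordinary forward bifurcation of van den Driessche and Watmough (2002) is the case $k=1$. Define
$$\varepsilon_N=\big(\beta\sigma^kN^{-k}\big)^{1/(k+1)}.$$

For example, consider the SEIRS model, with mean latent and infectious periods adding up to $d_1$ and mean immune period $d_2$. At threshold $|y|$ is a Lyapunov function, which gives (A2), and one finds $k=1$, $\sigma=1/d_1$ and $\beta=(d_1+d_2)/d_1^2$. Every $k$ occurs, as the infection rate $\lambda y(1-y^k)$ shows.

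Much is known for birth-and-death chains. Besides Brightwell, House and Luczak (2018), see Andersson and Djehiche (1998), Dolgoarshinnykh and Lalley (2006), Chazottes, Collet and Méléard (2016), and Foxall (2021), who treats all regimes of the logistic process.

In higher dimensions, Barbour, Hamza, Kaspi and Klebaner (2015) cover fixed subcritical parameters. Lopes and Luczak (2020) study two competing SIS strains, and Mehri (2026) studies subcritical branching processes with general lifetimes. At criticality, diffusion limits can be obtained by the method of Katzenberger (1991), and Basak, Durrett and Foxall (2018) treat the partner model.

Above threshold, Chazottes, Collet and Méléard (2019) prove exponential bounds on $\mathbb ET_N$, and large deviation theory addresses its exponential order (Kratz and Pardoux 2018). Ball and Clancy (2023) give formulae including the prefactor, under reversibility conditions. We know of no earlier proof of sharp asymptotics for a general class of irreversible epidemic models.

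**Theorem 1.1.** *Assume (A1)–(A3). There exist $\varepsilon_0>0$ and positive continuous functions $\kappa$ on $[-\varepsilon_0,0]$ and $A,K$ on $(0,\varepsilon_0]$ with the following property. Suppose that $\varepsilon=\varepsilon(N)\in[-\varepsilon_0,\varepsilon_0]$ and $N|Y_N(0)|\,(|\varepsilon|+\varepsilon_N)\to\infty$.*

*(a) Suppose $\varepsilon/\varepsilon_N\to-\infty$. Let $\widehat t$ be the last time at which $N\phi_\varepsilon\cdot x(t)=\kappa(\varepsilon)/|\varepsilon|$. Then*
$$|\varepsilon|\,(T_N-\widehat t\,)\to W$$
*in distribution, where $\mathbb P(W\le v)=e^{-e^{-v}}$.*

*(b) Suppose $\varepsilon/\varepsilon_N\to c_1\in\mathbb R$. Then $\varepsilon_NT_N$ converges in distribution to the hitting time of 0 by*
$$dU=U(c_1-U^k)\,dt+\sqrt{2U}\,dB,\qquad U(0)=\infty .$$

*(c) Suppose $\varepsilon/\varepsilon_N\to\infty$. Then $T_N/\mathbb ET_N$ converges in distribution to an exponential variable of mean 1, and*
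$$\mathbb ET_N\sim\frac{K(\varepsilon)}{\varepsilon}\sqrt{\frac{2\pi}{(k+1)NA(\varepsilon)}}\;e^{NA(\varepsilon)} .$$

*Moreover $\kappa(0)=\sigma$ and, as $\varepsilon\downarrow0$, $K(\varepsilon)\to1$ and $A(\varepsilon)\sim\frac{k}{k+1}\sigma^{-1}\beta^{-1/k}\varepsilon^{1+1/k}$.*

The functions are given by (6.1) and (7.1). Part (c) includes fixed $\varepsilon$. It therefore needs the exponent $NA(\varepsilon)$ to within $o(1)$, which a diffusion approximation does not supply.

If $\varepsilon\to0$ and $|Y_N(0)|$ is bounded away from 0, then evaluating the integral (4.1) below turns (a) into
$$|\varepsilon|T_N-(1+1/k)\log(|\varepsilon|/\varepsilon_N)\to W .$$
For the SIS logistic process this is the formula of Brightwell, House and Luczak. Part (b) shows that the range in (a) cannot be enlarged. Closed epidemics have a continuum of disease-free equilibria and so violate (A2); they are covered by Theorem 8.1.

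In Section 2 we construct a coordinate that obeys a closed differential equation. Sections 3 and 4 treat the phases of a declining epidemic, following the plan of Brightwell, House and Luczak. The main new step is in Section 5, where we build a second coordinate in which the chain is one-dimensional even at the level of large deviations. Section 6 turns this into bounds on the mean, and Section 7 completes the proof. Section 8 deals with closed epidemics, and Section 9 discusses the scope of the results.

Several ideas have been borrowed. The Hamiltonian picture of extinction near threshold appears heuristically in Elgart and Kamenev (2006), Dykman, Schwartz and Landsman (2008) and Kamenev and Meerson (2008). Composing a one-dimensional profile with a corrected coordinate is modelled on the quasimodes of Bony, Le Peutrec and Michel (2022). Section 3 uses the classical method of perturbed test functions (Ethier and Kurtz 1986).

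## 2. A coordinate for the slow direction

We write $X$ and $T$ for $X_N$ and $T_N$, and $\mathcal L$ for the generator. Constants $c,C>0$ do not depend on $N$, $\varepsilon$ or the state, and $N$ is always large.

A function is *smooth* if it has sufficiently many continuous derivatives near the origin, jointly in its arguments and $\varepsilon$. We often use Hadamard's lemma: a smooth function vanishing on the zero set of a function with non-zero gradient is a smooth multiple of that function. Only boundedly many derivatives are lost in this way.

We quote the following facts (Vanderbauwhede 1989; Fenichel 1977; Chow, Lin and Lu 1991). Consider $\dot\zeta=L\zeta+G(\zeta)$, where $G\in C_c^\infty$, $G(0)=0$ and $DG(0)=0$. There is $a_0>0$, depending on $L$, such that the following hold for any given $j$ once $\sup|DG|$ is small enough.

**(M1)** The points whose orbits are $O(e^{a_0|t|})$ as $t\to\pm\infty$ form the *centre manifold* $\mathcal M$. It is a $C^j$ graph over the centre subspace of $L$, tangent to it at 0.

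**(M2)** The points whose orbits approach that of $m\in\mathcal M$ at rate $O(e^{-a_0t})$ form a graph over the stable subspace, the *fibre* with *base point* $m$. The union of the fibres has $C^j$ coordinates $(m,s)$ in which $\dot m$ depends only on $m$, and $\dot s=L'(m,s)s$ with $L'$ close to the stable part of $L$. Up to order $j$, the derivatives of $s(t)$ with respect to the initial point are $O(e^{-a_0t})$, and those of $m(t)$ are $O(e^{a_0t/2j})$.

Differentiation under the integral sign gives a consequence.

**(M3)** Let $Q(m,s)$ be smooth and vanish at $s=0$, and cut it off outside a neighbourhood of 0. Then $\Psi=\int_0^\infty Q(\zeta(t))\,dt$ is smooth and satisfies $\dot\Psi=-Q$. It vanishes on every forward orbit along which $Q$ vanishes.

We always adjoin the equation $\dot\varepsilon=0$, and make $\sup|DG|$ small by cutting off the nonlinear terms.

**Lemma 2.1.** *Equation (1.2) holds with $k<\infty$ and $\beta>0$. There are smooth functions $u,\chi,q$ of $x$, and $f,\tilde\sigma$ of $u$, such that:*

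*(a) $u=\chi=0$ on $\{y=0\}$, and $\nabla u(0)$ is a left Perron vector, equal to $\phi$ at $\varepsilon=0$;*

*(b) $b\cdot\nabla u=uf(u)$, where $f(u)=\varepsilon(1+O(u))-\beta u^k(1+O(u))$;*

*(c) $\frac12\sum_\ell r_\ell(\ell\cdot\nabla u)^2=u\tilde\sigma(u)-b\cdot\nabla\chi$, where $\tilde\sigma=\sigma$ at $u=\varepsilon=0$;*

*(d) $q$ is comparable to the squared distance to $\mathcal M$, and $b\cdot\nabla q\le-cq$.*

*Proof.* Apply (M1) and (M2) to (1.1), and let $u$ be the value of $\phi\cdot x$ at the base point. Orbits in $\{y=0\}$ converge exponentially to the origin, so $u=0$ there. Since $b\cdot\nabla u$ depends only on $(u,\varepsilon)$ and vanishes at $u=0$, it equals $uf(u)$. Linearising shows that $\nabla u(0)$ is a left eigenvector near $\phi$, with eigenvalue $f(0)$. Hence $f(0)=\varepsilon$.

Let $\varepsilon=0$. Along the curve defining $\Theta$ we have $u\sim a$ and $uf(u)=\Theta(a)\,\psi\cdot\nabla u$. A solution in $D$ with $y(0)\ne0$ never reaches $\{y=0\}$, and by (A2) it has $u\to0$ through positive values. So the analytic function $\Theta$ is not identically zero, and its leading coefficient is negative. As $f(0)=0$, this gives (1.2), and (b) follows.

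The left side of (c) vanishes on $\{y=0\}$. Define $\tilde\sigma$ so that it equals $u\tilde\sigma(u)$ on $\mathcal M$, and apply (M3) to the difference. For (d), take a quadratic Lyapunov function of $s$. ∎

We may take $\phi_\varepsilon=\nabla u(0)$, since a change of normalisation only changes $\kappa$. By (b),
$$f(u)=(\varepsilon-\vartheta(u))\times(\text{a smooth function equal to 1 at the origin}),\tag{2.1}$$
where $\vartheta(u)=\beta u^k+O(u^{k+1})$ is smooth.

Fix a small ball $\mathcal N$ about the origin. We take it so small that the functions constructed here and in Section 5 are defined on a ball of twice the radius, and that their non-vanishing smooth factors are nearly constant there. On $D\cap\mathcal N$ we then have $u\asymp|y|$. In particular, $I:=Nu$ is at least $c$ until extinction.

Suppose that $v$ is smooth and vanishes on $\{y=0\}$. For each $\ell$, either $r_\ell=O(|y|)$, or all derivatives of $v$ in the direction $\ell$ are $O(|y|)$. Hence every Taylor remainder carries a factor $|y|$. For instance,
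$$\mathcal Lv=b\cdot\nabla v+O(|y|/N),\qquad \sum_\ell r_\ell\,\big|v(x+\ell/N)-v(x)\big|^j=O(|y|N^{-j})\quad(j\ge1).\tag{2.2}$$

**Lemma 2.2.** *There are $t_0,c_0>0$ such that, for small $|\varepsilon|$ and all initial states,*
$$\mathbb P\big(X(t)\notin\mathcal N\text{ for some }t\in[t_0,2t_0]\big)\le e^{-c_0N}.$$

*Proof.* At $\varepsilon=0$, both $u$ and $q$ are non-increasing near the origin in $D$, so the origin is stable. By (A2) and compactness it attracts $D$ uniformly. Choose $t_0$ so that all solutions lie in $\frac14\mathcal N$ after $t_0$. For small $|\varepsilon|$ they lie in $\frac12\mathcal N$ during $[t_0,2t_0]$. Finally, the probability that $X$ deviates from its differential equation by a fixed amount in a fixed time is exponentially small, uniformly in the initial state (Darling and Norris 2008). ∎

By the Markov property, $X$ stays in $\mathcal N$ throughout $[t_0,N^3]$ with probability $1-o(1)$. In Sections 3 and 4, all martingales are tacitly stopped on leaving $\mathcal N$.

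For longer times, note that any stopping time $S$ satisfies $\mathbb P(t<S,\,X(t)\notin\mathcal N)\le e^{-c_0N}\mathbb P(S>t-t_0)$ for $t\ge t_0$. So, if $\mathbb ES<\infty$ and $F$ is bounded,
$$\mathbb E\big[F(X(S\vee t_0))-F(X(t_0))\big]=\mathbb E\int_{t_0}^{S\vee t_0}(\mathbf 1_{\mathcal N}\mathcal LF)(X(t))\,dt+O\big(Ne^{-c_0N}\|F\|_\infty\mathbb ES\big).\tag{2.3}$$
In (2.3), functions defined on $2\mathcal N$ are extended by zero.

## 3. Final phase: approximation by a diffusion

Let $\varrho=\varrho(N)$ be of the same order as $|\varepsilon|+\varepsilon_N$. Then $N\varrho\to\infty$, and $f=O(\varrho)$ whenever $I=O(1/\varrho)$.

For $F\in C^4[0,\infty)$, put $\tilde F(x)=F(I)+N\chi(x)F''(I)$. We claim that, on $\mathcal N$,
$$\mathcal L\tilde F=I\big[(f+O(N^{-1}))F'+(\tilde\sigma+O(N^{-1}))F''\big]+O\big(I(1+I|f|)\|F'''\|+I^2\|F''''\|\big),\tag{3.1}$$
where the norms are suprema within one jump of $I$.

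Indeed, by (2.2) and Lemma 2.1, $\mathcal LF(I)$ equals the first term of (3.1), minus $NF''\,b\cdot\nabla\chi$, plus $O(I\|F'''\|)$. By the product rule,
$$\mathcal L(N\chi F'')=F''\big(Nb\cdot\nabla\chi+O(I/N)\big)+N\chi\,\mathcal LF''(I)+O(I\|F'''\|).$$
Since $N\chi=O(I)$, adding the two expressions gives (3.1).

**Lemma 3.1.** *Fix $J\ge1$. If $\varrho$ is small enough, there is a function $F^*$ such that, on $\mathcal N$,*
$$0\le F^*\le C\min(\sqrt{\varrho I},1),\qquad F^*\ge c\ \text{ if }\varrho I\ge J,\qquad \mathcal LF^*\le-c\varrho\,\mathbf 1\{0<\varrho I\le J\}.$$
*The constants may depend on $J$.*

*Proof.* Take $F(0)=0$ and $F'(I)=(I+J_1)^{-1/2}e^{-J_2\varrho I}$, and put $\nu=(I+J_1)^{-1}+\varrho$. Consider states with $\varrho I\le2J$.

For large $J_2$, the first term of (3.1) is at most $-cI\nu F'$. As $I\nu$ and $I|f|$ are bounded, the error term is $O(I\nu^2F')$, uniformly in large $J_1$. Also $\tilde F=F\,(1+O(\nu))$, because $IF'\le F$. So for large $J_1$ and small $\varrho$, and $c\le I\le2J/\varrho$,
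$$\mathcal L\tilde F\le-cI(I+J_1)^{-3/2}\le-c\varrho^{1/2}.$$

Let $F_0=F(3J/2\varrho)$. Then $\tilde F<F_0$ for $\varrho I\le J$, and $\tilde F>F_0$ for $\varrho I$ near $2J$. Put $F^*=\varrho^{1/2}\min(\tilde F,F_0)$ for $\varrho I\le2J$, and $F^*=\varrho^{1/2}F_0$ otherwise. ∎

**Lemma 3.2.** *Suppose that $\varrho\to0$, $\varepsilon/\varrho\to c_1$ and $(\varepsilon_N/\varrho)^{k+1}\to c_2$. Let $S\in[t_0,N^2]$ be a stopping time, and put $U_N(t)=\varrho I(S+t/\varrho)/\sigma$. If $U_N(0)\to h>0$ in probability, then $U_N$ converges in law to the solution of*
$$dU=U(c_1-c_2U^k)\,dt+\sqrt{2U}\,dB,\qquad U(0)=h.$$
*If $c_1<0$ or $c_2>0$, then $\varrho(T-S)$ converges in law to the hitting time of 0 by $U$.*

*Proof.* By (2.2), on bounded sets $U_N$ has bounded drift and bounded rate of quadratic variation, and its jumps are $O(\varrho)$. So the stopped processes are tight, with continuous limits.

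Apply (3.1) to $F(I)=\varphi(\varrho I/\sigma)$, for a test function $\varphi$. On bounded sets, $\tilde F=\varphi(U_N)+O(\varrho)$ and
$$\varrho^{-1}\mathcal L\tilde F=U_N(c_1-c_2U_N^k)\varphi'+U_N\varphi''+o(1).$$
The limiting martingale problem is well posed and non-explosive, which proves the first claim.

The hitting times of each level $\eta>0$ therefore converge. By Lemma 3.1 with $J=1$ and optional stopping, from $U_N\le\eta$ the chance of reaching $\varrho I\ge1$ before extinction is $O(\sqrt\eta)$. The mean time until one of these two events is $O(\sqrt\eta/\varrho)$. Now let $\eta\to0$. ∎

## 4. Initial and intermediate phases: differential equation approximation

We begin with the interval $[0,t_0]$.

**Lemma 4.1.** *If $N|y(0)|\to\infty$, then $u(x(t_0))\asymp|y(0)|$, and $u(X(t_0))/u(x(t_0))\to1$ in probability.*

*Proof.* By (A1) and Gronwall's inequality, $|y(t)|\asymp|y(0)|$ and $\mathbb E|Y(t)|\le C|y(0)|$ for $t\le t_0$. So the martingale part of $Y$ has variance $O(|y(0)|/N)=o(|y(0)|^2)$. Also $\sup_{t\le t_0}\|Z-z\|\to0$ in probability, and
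$$\|b_y(X)-b_y(x)\|\le C\|Y-y\|+C|y|\,\|Z-z\|.$$
A second use of Gronwall's inequality gives $\|Y(t_0)-y(t_0)\|=o_P(|y(0)|)$. The claim follows, since $u=\sum_iy_iu_i(x)$ with each $u_i$ smooth and positive. ∎

**Lemma 4.2.** *In case (a) of Theorem 1.1, put $\gamma=-\varepsilon$ and $u_h=h/(N\gamma)$. Let $S_h$ and $t_h$ be the first times after $t_0$ at which $u(X(t))$ and $u(x(t))$, respectively, are at most $u_h$. Then, for each $\eta>0$,*
$$\lim_{h\to\infty}\limsup_{N\to\infty}\mathbb P(\gamma|S_h-t_h|>\eta)=0 .$$

*Proof.* Define
$$\tau(u)=\int_{u_h}^u\frac{dv}{-vf(v)},\tag{4.1}$$
so that $t_h=t_0+\tau(u(x(t_0)))$. We have $-f(u)\asymp\gamma+u^k$ and $|uf'|\le C|f|$. Hence $\tau'\le C/(\gamma u)$ and $|\tau''|\le C/(\gamma u^2)$.

By (2.2), before $S_h$ the process $\tau(u(X))$ has drift $-1+O(1/(N\gamma u))$, and its quadratic variation grows at rate $O(1/(N\gamma^2u))$. In particular $\mathbb E(S_h-t_0)\le C\gamma^{-1}\log N$ for the stopped process, so $S_h\le N^2$ with high probability.

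By convexity, $\mathcal L(1/u)\ge-\mathcal Lu/u^2\ge c\gamma/u$. As $1/u\le2/u_h$ up to time $S_h$, optional stopping gives
$$\mathbb E\int_{t_0}^{S_h}\frac{dt}{u(X(t))}\le\frac{C}{\gamma u_h}=\frac{CN}h .$$
So the accumulated error in the drift has mean $O(1/(\gamma h))$, and the martingale part has variance $O(1/(\gamma^2h))$. The overshoot at $S_h$ contributes $O(1/h)$. Finally, Lemma 4.1 gives $\tau(u(X(t_0)))-\tau(u(x(t_0)))=o_P(1/\gamma)$. ∎

## 5. Endemic phase: a coordinate for large deviations

Let
$$H(x,p)=\sum_\ell r_\ell(x)\,(e^{\ell\cdot p}-1).$$
If $H(x,-\nabla\Phi)=0$, then $e^{-N\Phi(X)}$ is a martingale to leading order. We construct a solution of the form $\Phi=P(w(x))$, in which $w$ is a genuine coordinate and everything is smooth across $\varepsilon=0$.

For $\varepsilon>0$, let $\delta\sim(\varepsilon/\beta)^{1/k}$ be the positive root of $\vartheta(\delta)=\varepsilon$. The point $x^*\in\mathcal M$ with $u=\delta$ is the endemic equilibrium.

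**Lemma 5.1.** *There are smooth functions $w(x)$ and $g(w)$ with the following properties. We have $w=0$ on $\{y=0\}$, $\nabla w(0)=\phi$ at $\varepsilon=0$, and $w(x^*)=\delta$. The function $g$ is $\varepsilon-\vartheta(w)$ times a smooth function equal to $1/\sigma$ at the origin. With $d_\ell=\ell\cdot\nabla w$,*
$$\sum_\ell r_\ell(x)\int_0^{d_\ell}e^{-g(w)s}\,ds=0 .\tag{5.1}$$

*Proof.* **Step 1: the centre manifold.** Consider the flow $\dot x=\nabla_pH$, $\dot p=-\nabla_xH$. We cut off the non-quadratic part of $H$ itself, so that the modified flow is still Hamiltonian. The modified $H$ vanishes on both of the Lagrangian subspaces
$$\Lambda_1=\{p=0\},\qquad\Lambda_2=\{y=0,\ p_z=0\},$$
so both are invariant.

The linearisation at the origin has the eigenvalues of $Db(0)$ and their negatives. Its stable subspace is that of $Db(0)$, lying in $\Lambda_1$. Apart from the $\varepsilon$-direction, its centre subspace is spanned by $(\psi,0)$ and $(0,\phi)$, and both vectors lie in the kernel of the Hessian of $H$.

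We use $a=\phi\cdot x$, $v=-\psi\cdot p$ and $\varepsilon$ as coordinates on the centre manifold. By (M1), this manifold contains the centre manifolds of the flows restricted to $\Lambda_1$ and $\Lambda_2$. These are the sets $\{v=0\}$ and $\{a=0\}$. Thus, on the centre manifold,
$$H=-av\,G_0(a,v,\varepsilon),\qquad G_0=\varepsilon-\sigma v+O(|a|+v^2+\varepsilon^2).$$
The expansion is obtained by substituting $x=a\psi$ and $p=-v\phi$. The curvature of the manifold does not affect the cubic terms, because the centre subspace lies in the kernel of the Hessian.

The set $\{G_0=0\}$ is a graph $v=V(a,\varepsilon)$, with $\partial_\varepsilon V=1/\sigma$ at the origin. For each $\varepsilon$ we call it the *base curve*. It is locally invariant, because $H$, $\{a=0\}$ and $\{v=0\}$ are preserved, and $av\neq0$ on a dense subset of the graph. Its point with $a=0$ is therefore an equilibrium.

The equilibria of (1.1) with $\varepsilon=\vartheta(a)$ and $a\ne0$ give critical points of $H$ in $\{v=0\}$, so $G_0$ vanishes at them. It follows that $\{V=0\}=\{\varepsilon=\vartheta(a)\}$.

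**Step 2: the function $\Phi$.** For fixed $\varepsilon$, let $\Lambda$ be the union of the fibres over the base curve. It is locally invariant, and its tangent space at the origin shows that it is a graph over $x$.

Since $H$ is conserved and orbits in one fibre approach each other exponentially, $H=0$ on $\Lambda$. The symplectic form is also conserved. By (M2), its value on a vector tangent to a fibre and any vector tangent to $\Lambda$ tends to zero along the flow, and so is zero. The fibres have codimension one in $\Lambda$, so $\Lambda$ is Lagrangian. Hence
$$\Lambda=\{p=-\nabla\Phi(x)\},\qquad \Phi(0)=0,\qquad H(x,-\nabla\Phi)=0 .$$

We identify $\Lambda$ with $x$-space, and let $\xi(x)$ be the $a$-coordinate of the base point. The stable directions within $\Lambda_2$ are the $z$-directions. So the fibre of the base point with $a=0$ contains a point of $\Lambda_2$ above each $(0,z)$. Therefore $\xi=0$ and $\nabla_z\Phi=0$ on $\{y=0\}$, and so $\Phi=0$ there.

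Let $P(a)$ be the value of $\Phi$ along the base curve, and let $g=P'$. On the centre manifold, $p$ is $-v$ times a smooth vector equal to $\phi$ at the origin. So $g$ is $V$ times a smooth function equal to 1 at the origin, and has the stated form.

**Step 3: the coordinate $w$.** If $g(\xi)=0$, the base point lies in $\Lambda_1$, and so does its whole fibre. By Hadamard's lemma in the variables $(x,\varepsilon)$, we have $d\Phi=g(\xi)\,\alpha$ for a smooth one-form $\alpha$.

Since $d\Phi$ is closed, $g'(\xi)\,d\xi\wedge\alpha=0$ on $\{g(\xi)=0\}$. On that set $g'(\xi)\ne0$ unless $\xi=0$. By continuity, $\alpha$ vanishes along the fibres everywhere on that set.

So the derivatives of $\Phi$ along fibres are smooth multiples of $g(\xi)^2$. Integrating from the base curve gives
$$\Phi=P(\xi)+g(\xi)^2R_0,$$
where $R_0$ is smooth and vanishes on the base curve. It also vanishes on $\{y=0\}$, since $g(0)\neq0$ for $\varepsilon\ne0$.

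We now use the device behind Tougeron's implicit function theorem. By Taylor's formula,
$$P(\xi+g(\xi)\rho)=P(\xi)+g(\xi)^2\Big(\rho+\rho^2\int_0^1(1-t)\,g'(\xi+tg(\xi)\rho)\,dt\Big).$$
There is a unique small smooth $\rho(x)$ for which the bracket equals $R_0$, and it vanishes wherever $R_0$ does. Put $w=\xi+g(\xi)\rho$.

Then $\Phi=P(w)$, and $w=\xi$ on the base curve and on $\{y=0\}$. Also $g(w)=g(\xi)(1+O(\rho))$, and $\nabla w=\nabla\xi=\phi$ at the origin. Dividing the identity $H(x,-g(w)\nabla w)=0$ by $g(w)$ gives (5.1). ∎

The flow on $\Lambda$ projects to $\dot x=\widehat b(x)$, where $\widehat b=\sum_\ell\ell\,r_\ell e^{-g(w)d_\ell}$. From (5.1) and integration by parts,
$$\widehat b\cdot\nabla w=-g(w)\,\Gamma,\qquad\text{where}\quad\Gamma(x)=\sum_\ell r_\ell\int_0^{d_\ell}se^{-g(w)s}\,ds.\tag{5.2}$$
On the base curve, $\Gamma$ is $w$ times a smooth function equal to $\sigma$ at the origin. So, for $\varepsilon>0$, the part $0<w<\delta$ of that curve is an orbit of the Hamiltonian flow from $(x^*,0)$ to a disease-free equilibrium. Its action $\int p\cdot dx$ is $P(\delta)$.

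The prefactor comes from the next order in $1/N$, for which we need the following lemma.

**Lemma 5.2.** *Let $R$ be smooth and vanish on $\{y=0\}$. There are smooth functions $g_1(w)$ and $w_1(x)$, depending linearly on $R$, such that $w_1=0$ on $\{y=0\}$ and*
$$R+\widehat b\cdot\nabla w_1-\big(g'(w)w_1+g_1(w)\big)\Gamma=0 .\tag{5.3}$$

*Proof.* Define $g_1=R/\Gamma$ along the base curve. The function $Q=g(w)\,(R-g_1(w)\Gamma)$ vanishes on the base curve, on $\{y=0\}$ and on $\{g(w)=0\}$. The last two sets are unions of fibres of equilibria, so they are forward invariant near the origin.

Extend $Q$ off $\Lambda$ so that it does not depend on the $v$-coordinate of the base point, and apply (M3). This gives a smooth $\Psi$ with $\widehat b\cdot\nabla\Psi=-Q$, vanishing on both of those sets. Hence $w_1=\Psi/g(w)$ is smooth and vanishes on $\{y=0\}$. By (5.2),
$$\widehat b\cdot\nabla\Psi=g(w)\,\big(\widehat b\cdot\nabla w_1-g'(w)\Gamma w_1\big),$$
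and dividing by $g(w)$ gives (5.3). ∎

From now on $g_1$ and $w_1$ correspond to the choice
$$R=\frac12\sum_\ell r_\ell\Big(d'_\ell\,e^{-g(w)d_\ell}-g'(w)\int_0^{d_\ell}s^2e^{-g(w)s}\,ds\Big),\qquad d'_\ell=(\ell\cdot\nabla)^2w .\tag{5.4}$$

## 6. Endemic phase: upper and lower bounds

Throughout this section we are in case (c) of Theorem 1.1, so that $\omega:=N\varepsilon\delta\to\infty$. Put $\Gamma^*=\Gamma(x^*)\asymp\delta$, and define
$$A=\int_0^\delta g,\qquad \overline T=\frac{\exp\int_0^\delta g_1}{g(0)\,\Gamma^*}\sqrt{\frac{2\pi}{N|g'(\delta)|}}\;e^{NA}.\tag{6.1}$$
We define $K(\varepsilon)$ by equating $\overline T$ with the expression in Theorem 1.1(c). As $\varepsilon\downarrow0$,
$$g(0)\sim\frac\varepsilon\sigma,\qquad\Gamma^*\sim\sigma\delta,\qquad|g'(\delta)|\sim\frac{k\varepsilon}{\sigma\delta},\qquad A\sim\frac k{k+1}\,\frac{\varepsilon\delta}\sigma ,$$
so $K\to1$. In general $NA\asymp\omega$ and $\overline T\asymp\varepsilon^{-1}\omega^{-1/2}e^{NA}$. We take $\varepsilon_0$ so small that $A\le c_0/2$.

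**Lemma 6.1.** *There are non-negative functions $m_\pm$ and $\Gamma_\pm$, with $m_\pm=0$ on $\{y=0\}$, such that:*

*(a) $\mathcal Lm_+\le-\Gamma_+$ and $\mathcal Lm_-\ge-\Gamma_-$ on $\mathcal N$;*

*(b) $\Gamma_\pm\le C\delta$ and $\Gamma_\pm=\Gamma^*+O(\|x-x^*\|+1/N)$;*

*(c) $m_\pm\le(1+o(1))\Gamma^*\overline T$ uniformly, and $m_\pm\sim\Gamma^*\overline T$ at states with $N\varepsilon|y|\to\infty$.*

*Proof.* Let $g_1^\pm$ and $w_1^\pm$ solve (5.3) with $R\pm N^{-1/2}|y|$ in place of $R$. By linearity, they are within $O(N^{-1/2})$ of $g_1$ and $w_1$, together with their derivatives. Fix a sign, and put
$$w_N=w+w_1^\pm/N,\qquad g_N=g+g_1^\pm/N,\qquad P_N(v)=\int_0^vg_N .$$
Let $m_\pm=m(w_N)$, where $m(0)=0$ and
$$m'(v)=N\int_{v\wedge2\delta}^{2\delta}e^{N(P_N(v')-P_N(v))}\,dv' .$$
Thus $m'\ge0$ and $N^{-1}m''+g_Nm'=-\mathbf 1\{v<2\delta\}$.

Fix $x$, and write
$$D_\ell=N\big(w_N(x+\ell/N)-w_N(x)\big),\qquad E(s)=\exp\Big(-\int_0^sg_N(w_N+t/N)\,dt\Big).$$
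We have $\mathcal Lm_\pm=\sum_\ell r_\ell\int_0^{D_\ell}m'(w_N+s/N)\,ds$. Solving the differential equation for $m'$ across each jump gives the exact identity
$$\mathcal Lm_\pm=m'(w_N)\sum_\ell r_\ell\int_0^{D_\ell}E(s)\,ds-\Gamma_\pm,\tag{6.2}$$
where
$$\Gamma_\pm=\sum_\ell r_\ell\int_0^{D_\ell}\!\!\int_0^s\frac{E(s)}{E(t)}\,\mathbf 1\{w_N+t/N<2\delta\}\,dt\,ds\ \ge0 .$$
Now
$$D_\ell=d_\ell+N^{-1}\big(\tfrac12d'_\ell+\ell\cdot\nabla w_1^\pm\big)+O(N^{-2}),$$
$$E(s)=e^{-gs}\Big(1-N^{-1}\big[(g'w_1^\pm+g_1^\pm)s+\tfrac12g's^2\big]+O(N^{-2})\Big),$$
with $g$, $g'$ and $g_1^\pm$ evaluated at $w$.

Insert these into the sum in (6.2). The terms of order 1 cancel by (5.1). By (5.4) and the remark preceding (2.2), what remains is
$$N^{-1}\big[R+\widehat b\cdot\nabla w_1^\pm-(g'w_1^\pm+g_1^\pm)\Gamma\big]+O(|y|N^{-2})=\mp|y|N^{-3/2}+O(|y|N^{-2}).$$
This has a definite sign, and (a) follows.

For (b), note that $\Gamma_\pm=O(|y|)$, and that $\Gamma_\pm=0$ if $w_N>3\delta$. If $\|x-x^*\|\le c\delta$, the indicator equals 1 and $E=1+O(\|x-x^*\|+1/N)$. Since $\Gamma^*=\frac12\sum_\ell r_\ell d_\ell^2$ evaluated at $x^*$, the second estimate holds for these $x$. For other $x$ it follows from the first.

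For (c), rescale $v$ by $\delta$. The functions $v\mapsto NP(\delta v)/\omega$ are bounded in $C^3[0,2]$, and their first derivatives are comparable to $1-v^k$. So Laplace's method applies uniformly. For $v\le\delta/2$ it gives
$$m'(v)\sim N\sqrt{\frac{2\pi}{N|g'(\delta)|}}\;e^{NA+\int_0^\delta g_1}\,e^{-NP_N(v)} .$$
Also $\int_0^ve^{-NP_N}\sim1/(Ng(0))$ when $N\varepsilon v\to\infty$ and $v\le\delta/2$. Hence $m(v)\sim\Gamma^*\overline T$ for such $v$. Finally,
$$m(2\delta)-m(\delta/2)\le CN\delta^2e^{NA-c\omega}=o(\Gamma^*\overline T).$$
As $w_N\asymp|y|$, this proves (c). ∎

The next lemma shows that almost all of the lifetime is spent near $x^*$.

**Lemma 6.2.** *Fix $\eta>0$. Uniformly over initial states and integrable stopping times $S\le T$,*
$$\mathbb E\int_0^S\mathbf 1\{\|X(t)-x^*\|>\eta\delta\}\,dt=o(\mathbb ES+\overline T).$$

*Proof.* Write $v=u/\delta$. If $x\in\mathcal N$ and $\|x-x^*\|>\eta\delta$, then $q\ge c\eta^2\delta^2$ or $|v-1|\ge c\eta$.

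We have $\mathcal Lq\le-cq+C/N$ and $N\delta^2\ge c\omega$. By concavity of the square root, $F_1=\delta^{-1}\sqrt{q+\delta^2}$ satisfies
$$\mathcal LF_1\le-c_\eta\mathbf 1\{q\ge c\eta^2\delta^2\}+C/\omega .$$

Next let $F_2=\varepsilon^{-1}h(v)$, where $h(1)=0$ and
$$h'(v)=\frac{v-1}{(v+J/\omega)(v+1)^2}.$$
Then $h=O(\log\omega)$, and $|h'|+|h''|\le C(v+J/\omega)^{-2}$. By (2.1), $f$ is comparable to $\varepsilon(1-v^k)$. So (2.2) gives
$$\mathcal LF_2\le-c\,\frac v{v+J/\omega}\Big(\frac{v-1}{v+1}\Big)^2+\frac C{\omega v+J},$$
with constants independent of $J\ge1$. Fix $J$ so large that the first term dominates for $J/\omega\le v\le1/2$. Since $\omega v=\varepsilon I$,
$$\mathcal LF_2\le-c_\eta\mathbf 1\{|v-1|\ge c\eta\}+C/\omega+C\,\mathbf 1\{\varepsilon I\le J\}.$$

Take $\varepsilon_0$ so small that Lemma 3.1 applies with this $J$ and $\varrho=\varepsilon$. For a large constant $C_1$, the function $F=F_1+F_2+C_1\varepsilon^{-1}F^*$ then satisfies
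$$\mathcal LF\le-c_\eta\mathbf 1\{\|x-x^*\|>\eta\delta\}+C/\omega\qquad\text{on }\mathcal N\cap\{y\ne0\}.$$
Moreover $\|F\|_\infty\le C\varepsilon^{-1}\log\omega=o(\overline T)$. Now apply (2.3), noting that the expected time spent outside $\mathcal N$ before $S$ is at most $t_0+e^{-c_0N}\mathbb ES$. ∎

## 7. Proof of Theorem 1.1

**(a)** For $\varepsilon<0$, let $\pi_i(t)$ be the probability that the branching process in (A3), started from one individual of type $i$, is alive at time $t$. This process is irreducible and subcritical, with bounded offspring numbers. By the classical asymptotics for such processes (Athreya and Ney 1972, Chapter V), there is $\kappa(\varepsilon)\in(0,\infty)$ such that
$$\pi_i(t)\sim\frac{|\varepsilon|}{\kappa(\varepsilon)}\,\phi_{\varepsilon,i}\,e^{\varepsilon t}\qquad(t\to\infty).\tag{7.1}$$
Put $\kappa(0)=\sigma$.

Passing to a subsequence, assume that $\varepsilon\to\bar\varepsilon$, and write $\bar\kappa=\kappa(\bar\varepsilon)$. We first prove (a) with $\bar\kappa$ in the definition of $\widehat t$. In the notation of Lemma 4.2, we claim that
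$$\gamma(T-S_h)-\log(h/\bar\kappa)\to W\tag{7.2}$$
in distribution, as $N\to\infty$ and then $h\to\infty$.

If $\bar\varepsilon=0$, apply Lemma 3.2 with $\varrho=\gamma$, $c_1=-1$ and $c_2=0$. The limit is a Feller diffusion started at $h/\sigma$. It is extinct by time $t$ with probability $\exp\big(-h/(\sigma(e^t-1))\big)$, which gives (7.2).

If $\bar\varepsilon<0$, then $u$ and $q$ decay exponentially along (1.1) after $t_0$. So the proof of Lemma 2.2 applies to arbitrarily small balls. As $S_h\to\infty$ in probability, it follows that $X(S_h)\to0$.

Along subsequences, $NY(S_h+\cdot)$ therefore converges to the branching process at $\bar\varepsilon$. Its initial state $(n_i)$ satisfies $\sum_i\phi_{\bar\varepsilon,i}n_i=h/|\bar\varepsilon|+O(1)$. It is extinct by time $t$ with probability $\prod_i(1-\pi_i(t))^{n_i}$, and (7.2) follows from (7.1).

In either case $u_h^k=o(\gamma)$, so $f=-\gamma(1+o(1))$ on $[0,u_h]$. Also $u(x(t))\sim\phi_\varepsilon\cdot x(t)$ uniformly for $t\ge t_h$, because $x(t)\to0$ there. Hence
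$$\gamma(\widehat t-t_h)\to\log(h/\bar\kappa).$$
Together with (7.2) and Lemma 4.2, this gives $\gamma(T-\widehat t\,)\to W$.

It remains to see that $\kappa$ is continuous, so that $\bar\kappa$ may be replaced by $\kappa(\varepsilon)$. Let $0>\varepsilon_j\to\bar\varepsilon$, and use initial states with $|y|\ge c$. If $N_j$ grows fast enough, the result for each fixed $\varepsilon_j$ gives the Gumbel limit along $(\varepsilon_j,N_j)$ with $\kappa(\varepsilon_j)$ in the centring. We have just proved the same limit with $\bar\kappa$. Hence $\kappa(\varepsilon_j)\to\bar\kappa$.

**(b)** Put $u_h=h\sigma/(N\varepsilon_N)$, and let $S$ be the first time after $t_0$ at which $u(X)\le u_h$. By Lemma 4.1, $S>t_0$ with high probability.

For large $h$ and $u\ge u_h$ we have $\mathcal Lu\le-cu^{k+1}$, and so $\mathcal L(u^{-k})\ge c$ by convexity. Thus, for the process stopped on leaving $\mathcal N$,
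$$\mathbb E(S-t_0)\le Cu_h^{-k}\le C/(h^k\varepsilon_N).$$
Apply Lemma 3.2 at $S$, with $\varrho=\varepsilon_N$, and let $h\to\infty$. The hitting times of 0 by $U$ from $h$ increase to the hitting time from $\infty$, which is finite by the same drift estimate.

**(c)** Apply (2.3) to $m_+$, with $S=T\wedge t$. Since $A\le c_0/2$, the error term is $o(\delta)\,\mathbb ES$. By Lemma 6.1(b) and Lemma 6.2, with $\eta$ tending slowly to 0,
$$\mathbb E\int_{t_0}^{S\vee t_0}(\mathbf 1_{\mathcal N}\Gamma_\pm)(X(s))\,ds=\Gamma^*\big[(1+o(1))\mathbb ES+o(\overline T)\big].\tag{7.3}$$
Parts (a) and (c) of Lemma 6.1 now give $\mathbb ES\le(1+o(1))\overline T$, uniformly in $t$. Letting $t\to\infty$,
$$\sup_x\mathbb E_xT\le(1+o(1))\overline T .\tag{7.4}$$

Next apply (2.3) to $m_-$, with $S=T$. If $N\varepsilon|y(0)|\to\infty$, then Lemmas 4.1 and 6.1(c) give $\mathbb Em_-(X(t_0))\sim\Gamma^*\overline T$. So (7.3) yields $\mathbb ET\ge(1-o(1))\overline T$. Thus $\mathbb E_xT\sim\overline T$ for all such initial states. In particular this holds uniformly for $\|x-x^*\|\le\eta\delta$, if $\eta$ is small.

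Finally, by the Markov property,
$$\mathbb E_xT^j=j\,\mathbb E_x\int_0^T\mathbb E_{X(t)}T^{j-1}\,dt .$$
By induction, (7.4) gives $\mathbb E_xT^j\le(1+o(1))\,j!\,\overline T^{\,j}$, and Lemma 6.2 gives the matching lower bound for the initial states just described. These are the moments of the exponential law. ∎

## 8. Closed epidemics

We now consider models with permanent immunity, such as the SEIR model and its versions with several stages or groups. There is no external parameter, and we assume that $r_\ell(0,z)\equiv0$ for every $\ell$.

Let $\varepsilon(z)$ be the leading eigenvalue of $\partial_yb_y(0,z)$. Suppose that (A3) holds at the origin, with $\varepsilon(0)=0$. Let $\phi_y$ and $\psi_y$ be the Perron vectors there, with $\phi_y\cdot\psi_y=1$, and define $\sigma$ as before. In place of (A2), we assume that the epidemic lowers its own growth rate:
$$\beta:=-\nabla\varepsilon(0)\cdot\partial_yb_z(0)\,\psi_y>0 .$$

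**Theorem 8.1.** *Suppose that $X_N(0)\to0$ and $\varepsilon(Z_N(0))\le0$. Then (1.1) has a final decay rate $\gamma=-\varepsilon(z(\infty))$, and*
$$\gamma^2\sim\varepsilon(z(0))^2+2\beta\,\phi_y\cdot y(0).$$
*If $N\gamma|y(0)|\to\infty$, then $\gamma(T_N-\widehat t\,)\to W$ in distribution, where $\widehat t$ is the last time at which $N\phi_y\cdot y(t)=\sigma/\gamma$.*

*Proof.* The centre manifold of (1.1) now contains $\{y=0\}$ and has coordinates $(\phi_y\cdot y,z)$. Let $(u,\zeta)$ be these coordinates at the base point. Then $u\asymp|y|$ and $\zeta=z+O(|y|)$, and
$$\dot u=uf(u,\zeta),\qquad\dot\zeta=uG(u,\zeta),$$
where $f(0,\zeta)=\varepsilon(\zeta)$ and $G(0,0)=\partial_yb_z(0)\psi_y$. Lemma 2.1(c) holds with the same proof, $\tilde\sigma$ being a function of $(u,\zeta)$.

In the clock $\int u\,dt$, the derivative of $u$ is $f$, and that of $f$ is $-\beta+o(1)$. This gives the formula for $\gamma$, and shows that $x(t)\to0$ uniformly in $t$. It also shows that $u(0)\le C\gamma^2$, and that $f\le-c\gamma$ after time $C/\gamma$. Hence
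$$u(t)\le Cu(s)e^{-c\gamma(t-s)}\qquad(s\le t).$$

Put $n_0=N\gamma u(0)\to\infty$, and let $t_h\le C\gamma^{-1}\log n_0$ be the time at which $u(t)=h/(N\gamma)$. Consider
$$\Delta_1(t)=\log\frac{u(X(t))}{u(t)},\qquad\Delta_2(t)=\frac{\zeta(X(t))-\zeta(t)}\gamma ,$$
stopped at $t_h$ or when either has size 1. By (2.2),
$$\Delta_1(t)=E_1(t)+\int_0^tO\big(\gamma\|\Delta_2\|+u|\Delta_1|\big)\,ds,$$
$$\Delta_2(t)=E_2(t)+\int_0^t\frac u\gamma\,O\big(|\Delta_1|+\|\Delta_2\|\big)\,ds .$$
Here $E_1$ and $E_2$ collect the martingale parts and the drift terms of order $1/N$. They satisfy
$$\mathbb E\sup_{s\le t}|E_1(s)|\le C(N\gamma u(t))^{-1/2},\qquad\mathbb E\sup_s\|E_2(s)\|\le Cn_0^{-1/2},$$
and so $\mathbb E\int(u/\gamma)|E_1|\,dt\le Cn_0^{-1/2}$.

Let $\Xi(t)$ be the supremum over $s\le t$ of $\|\Delta_2(s)\|+|\Delta_1(s)-E_1(s)|/(1+\gamma s)$. Then
$$\Xi(t)\le O_P(n_0^{-1/2})+C\int_0^t\gamma(1+\gamma s)e^{-c\gamma s}\,\Xi(s)\,ds .$$
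By Gronwall's inequality, $\Xi=O_P(n_0^{-1/2})$. Thus $\Delta_2=o_P(1)$ and $\Delta_1=O_P(h^{-1/2})+o_P(1)$ up to time $t_h$. In particular, early stopping has vanishing probability as $N\to\infty$ and then $h\to\infty$.

Since $u(t_h)=o(\gamma^2)$, we have $f(X(t_h))=-\gamma(1+o_P(1))$. This persists for a further time $O(1/\gamma)$ while $I=O(1/\gamma)$, because $\zeta$ then moves by only $O_P(1/(N\gamma^2))=o_P(\gamma)$.

The proofs of Lemmas 3.1 and 3.2, with $\varrho=\gamma$, $c_1=-1$ and $c_2=0$, use only this fact and (3.1). So (7.2) holds with $S_h$ replaced by $t_h$ and $\bar\kappa=\sigma$. As $\gamma(\widehat t-t_h)\to\log(h/\sigma)$, the result follows. ∎

## 9. The relationship between general models and the logistic process

Theorems 1.1(a) and 8.1, together with Lemmas 3.2 and 4.2, establish the three features listed in Section 1.1. Near threshold, the guide time $\widehat t$ is the moment at which the differential equation predicts $\sigma/|\varepsilon|$ infectives, each weighted by its reproductive value. The only information about the noise that this requires is the number $\sigma$.

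The picture needs one amendment. The critical width $N^{-1/2}$ of the logistic process is generic under (A1)–(A3), but not universal. On the borderline between forward and backward bifurcation, where typically $k=2$, the Gumbel law persists down to $|\varepsilon|\gg N^{-2/3}$.

As a check on (6.1), take the SIS logistic process with recovery rate 1 and infection rate $\lambda>1$. Here $w=y$, $g=\log(\lambda(1-y))$ and $\Gamma^*=\delta=1-1/\lambda$. Integrating $g_1=R/\Gamma$ gives
$$\exp\int_0^\delta g_1=\frac{\sqrt\lambda\,\log\lambda}{\lambda-1},\qquad\text{so that}\qquad\overline T=\frac\lambda{(\lambda-1)^2}\sqrt{\frac{2\pi}N}\;e^{N(\log\lambda-1+1/\lambda)} .$$
This is the formula of Andersson and Djehiche (1998).

The constant $\varepsilon_0$ depends on the model, and we have not estimated it. Far above threshold several routes to extinction may compete, and we make no claim there. Nor do the results cover backward bifurcations, unbounded populations or infinitely many types. In low-dimensional spatial models, different exponents are predicted (Hinrichsen and Howard 1999).

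## References

Andersson, H. and Djehiche, B. (1998). A threshold limit theorem for the stochastic logistic epidemic. *J. Appl. Probab.* 35.

Athreya, K. B. and Ney, P. E. (1972). *Branching Processes.* Springer.

Ball, F. and Clancy, D. (2023). Asymptotic persistence time formulae for multitype birth–death processes. *J. Appl. Probab.* 60.

Barbour, A. D., Hamza, K., Kaspi, H. and Klebaner, F. C. (2015). Escape from the boundary in Markov population processes. *Adv. Appl. Probab.* 47.

Basak, A., Durrett, R. and Foxall, E. (2018). Diffusion limit for the partner model at the critical value. *Electron. J. Probab.* 23.

Bony, J.-F., Le Peutrec, D. and Michel, L. (2022). Eyring–Kramers law for Fokker–Planck type differential operators. arXiv:2201.01660.

Brightwell, G., House, T. and Luczak, M. (2018). Extinction times in the subcritical stochastic SIS logistic epidemic. *J. Math. Biol.* 77, 455–493.

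Britton, T., House, T., Lloyd, A. L., Mollison, D., Riley, S. and Trapman, P. (2015). Five challenges for stochastic epidemic models involving global transmission. *Epidemics* 10.

Chazottes, J.-R., Collet, P. and Méléard, S. (2016). Sharp asymptotics for the quasi-stationary distribution of birth-and-death processes. *Probab. Theory Related Fields* 164.

Chazottes, J.-R., Collet, P. and Méléard, S. (2019). On time scales and quasi-stationary distributions for multitype birth-and-death processes. *Ann. Inst. H. Poincaré Probab. Statist.* 55.

Chow, S.-N., Lin, X.-B. and Lu, K. (1991). Smooth invariant foliations in infinite dimensional spaces. *J. Differential Equations* 94.

Darling, R. W. R. and Norris, J. R. (2008). Differential equation approximations for Markov chains. *Probab. Surveys* 5.

Dolgoarshinnykh, R. G. and Lalley, S. P. (2006). Critical scaling for the SIS stochastic epidemic. *J. Appl. Probab.* 43.

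Dykman, M. I., Schwartz, I. B. and Landsman, A. S. (2008). Disease extinction in the presence of random vaccination. *Phys. Rev. Lett.* 101.

Elgart, V. and Kamenev, A. (2006). Classification of phase transitions in reaction-diffusion models. *Phys. Rev. E* 74.

Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley.

Fenichel, N. (1977). Asymptotic stability with rate conditions, II. *Indiana Univ. Math. J.* 26.

Foxall, E. (2021). Extinction time of the logistic process. *J. Appl. Probab.* 58.

Hinrichsen, H. and Howard, M. (1999). A model for anomalous directed percolation. *Eur. Phys. J. B* 7.

Kamenev, A. and Meerson, B. (2008). Extinction of an infectious disease: a large fluctuation in a nonequilibrium system. *Phys. Rev. E* 77.

Katzenberger, G. S. (1991). Solutions of a stochastic differential equation forced onto a manifold by a large drift. *Ann. Probab.* 19.

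Kratz, P. and Pardoux, É. (2018). Large deviations for infectious diseases models. *Séminaire de Probabilités* XLIX.

Lopes, F. and Luczak, M. (2020). Extinction time for the weaker of two competing SIS epidemics. *Ann. Appl. Probab.* 30.

Mehri, S. (2026). Extinction time estimate for subcritical (binary) homogeneous Crump–Mode–Jagers processes. arXiv:2608.04716.

van den Driessche, P. and Watmough, J. (2002). Reproduction numbers and sub-threshold endemic equilibria for compartmental models of disease transmission. *Math. Biosci.* 180.

Vanderbauwhede, A. (1989). Centre manifolds, normal forms and elementary bifurcations. *Dynamics Reported* 2.
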